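# Time-uniform Ruelle bounds and uniform ergodicity for the continuum migration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinite population in $\mathbb R^d$ with immigration rate $b(x)$, mortality $m(x)$ and competition kernel $a$. If $\inf b>0$, we prove that a bound $k_t^{(n)}\le\kappa^n$ holds for all orders and all times if and only if $a(0)+\inf m>0$. For directly Riemann integrable $a$, we prove that the model is uniformly ergodic if and only if $a(0)>0$ and $\inf(m+a*b)>0$. In that case all solutions converge exponentially fast to a unique stationary state, which has summable spatial correlations. No smallness, monotonicity or translation invariance is assumed.

## 1. Results

### The model

Let $\Gamma$ be the set of locally finite counting measures on $\mathbb R^d$. Write $\gamma\pm x$ for $\gamma\pm\delta_x$, and $N_\Lambda=\gamma(\Lambda)$. The generator is
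$$LF(\gamma)=\int b(x)[F(\gamma+x)-F(\gamma)]\,dx+\sum_{x\in\gamma}r(x,\gamma)[F(\gamma-x)-F(\gamma)],$$
$$r(x,\gamma)=m(x)+\sum_{y\in\gamma-x}a(x-y).$$
As in Kondratiev and Kozitsky [KK], the functions $a,b,m$ are nonnegative, bounded and continuous, and $a\in L^1$. We take $a$ even, as is implicit in the correlation equations of [KK]. Some statements also use
$$\int\sup_{|y-x|\le1}a(y)\,dx<\infty.\tag{D}$$
This holds whenever $a$ has a radially nonincreasing integrable majorant.

The *type* of a state (a probability measure on $\Gamma$) is the least $\kappa$ such that its correlation functions satisfy $k^{(n)}\le\kappa^n$ a.e. for all $n\ge1$. States of finite type are *sub-Poissonian*. For initial correlation functions $k_0$ and a function $\ell\ge0$, put
$$\phi_t^\ell(x)=b(x)\int_0^te^{-s\ell(x)}ds,\qquad K_t^\ell(\eta)=\sum_{\xi\subset\eta}k_0(\xi)\prod_{x\in\xi}e^{-t\ell(x)}\prod_{x\in\eta\setminus\xi}\phi_t^\ell(x).$$
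These are the correlation functions of the model with mortality $\ell$ and no competition.

For bounded $\Lambda$, a function is *$\Lambda$-local* if it is measurable and depends only on $\gamma|_\Lambda$. Let $\|\mu-\nu\|_\Lambda$ be the supremum of $|\mu(F)-\nu(F)|$ over $\Lambda$-local $F:\Gamma\to[0,1]$. Let $\Lambda^+$ be the closed $1$-neighbourhood of $\Lambda$.

A *weak solution* is a family of states $(\mu_t)_{t>0}$ with two properties. First, $\mu_t(\sum_{x\in\gamma|_\Lambda}r(x,\gamma))$ is locally bounded in $t>0$ for each bounded $\Lambda$. Second,
$$\mu_t(F)-\mu_s(F)=\int_s^t\mu_v(LF)\,dv\qquad(0<s<t)\tag{1}$$
for all bounded local $F$. Nothing is required as $t\downarrow0$.

### Known results

* By [KK, Theorem 2.4], for each sub-Poissonian $\mu_0$ the correlation equations have a unique solution in the scale of spaces normed by $\sup_n\kappa^{-n}\|k^{(n)}\|_\infty$. It defines states $\mu_t$ and satisfies $k_t\le K_t^m$. This bounds the type uniformly in time if $\inf m>0$. For $m=0$ the bound grows linearly.
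* [KK, Theorem 2.5], whose proof assumes $a(0)>0$, gives $\sup_t\mu_t(N_\Lambda^n)<\infty$ and asserts time-uniform bounds on $k_t^{(1)}$ and $k_t^{(2)}$. The authors note that this does not bound the type. An earlier bound on the mean density is in [FK].
* Kozitsky and Röckner [KR] construct the unique associated Markov process for sub-Poissonian initial states.
* The strongest ergodic result I know of is due to Baccelli, Mathieu and Norros [BMN]. For constant $b$, $m=0$ and radially nonincreasing $a$, they construct the unique stationary regime. They show that the influence of a translation- and rotation-invariant initial condition dies out exponentially. General criteria such as those in [GK, FrK] require weak interaction.

### New results

Unless a general weak solution is specified, $\mu_t$ and $k_t$ denote the evolution of a sub-Poissonian state.

**Theorem A.** *Let $a(0)>0$.*

1. *For every $\theta>0$ there is $C(\theta)$ such that every weak solution satisfies $\mu_t(e^{\theta N_\Lambda})\le e^{C(\theta)|\Lambda^+|}$ for all $t>1$ and bounded $\Lambda$.*
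2. *Let $\lambda=\mathbf 1_{\{a*b>\tau\}}$ for some $\tau>0$. If (D) holds, one may instead take $\lambda=a*b$. There are $C,c>0$, independent of $\mu_0$, such that*
$$k_t(\eta)\le C^{|\eta|}K_t^{m+c\lambda}(\eta)\qquad(t\ge0).$$

*In particular, the type of $\mu_t$ is bounded in time if $\inf_{\{b>0\}}(m+a*b)>0$, or if (D) holds and $b\le K(m+a*b)$ for some $K$.*

**Theorem B.**

1. *If $a(0)=0$, then $\liminf_n\|k_t^{(n)}\|_\infty^{1/n}\ge\|\phi_t^m\|_\infty$. In this case the type is bounded in time if and only if $b\le Km$ for some $K$.*
2. *For every kernel $a$ there is a bounded continuous $b$ such that, with $m=0$ and the empty initial state, $\|k_t^{(1)}\|_\infty\ge t$ for all $t$.*

**Corollary.** *If $\inf b>0$, the type of $\mu_t$ is bounded in time if and only if $a(0)+\inf m>0$.*

Theorem B(2) shows that some condition on $b$ is necessary. It also shows that the pointwise assertion of [KK, Theorem 2.5] fails as stated in the arXiv version. The proof of Lemma 4.1 there uses a positive competition rate for a particle that is alone in its cell. The moment assertion is correct when $a(0)>0$, and Theorem A(1) strengthens it.

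**Theorem C.** *Assume (D). The following are equivalent.*

* *(a) $a(0)>0$ and $\lambda_*:=\inf(m+a*b)>0$.*
* *(b) There is $T>0$ such that $\|\mu_T-\mu_T'\|_B\le\frac12$ for all unit balls $B$ and all sub-Poissonian $\mu_0,\mu_0'$.*
* *(c) There are a sub-Poissonian stationary weak solution $\mu_\infty$ and $C,c>0$ such that every weak solution satisfies*
$$\|\mu_t-\mu_\infty\|_\Lambda\le C|\Lambda^+|e^{-ct}\qquad(t>0,\ \Lambda\text{ bounded}).\tag{2}$$

*When they hold, $\mu_\infty$ is the only stationary weak solution. If $\mu_0$ has type $\kappa$, then*
$$\|k_t^{(n)}-k_\infty^{(n)}\|_\infty\le\big(C(1+\kappa)\big)^ne^{-ct}\qquad(n\ge1,\ t\ge0).\tag{3}$$
*Moreover, there is $v\in L^1(\mathbb R^d)$ such that*
$$|\operatorname{Cov}_{\mu_\infty}(F,F')|\le\int_{\Lambda^+}\int_{\Lambda'^+}v(x-y)\,dy\,dx\tag{4}$$
*for all $\Lambda$-local $F$ and $\Lambda'$-local $F'$ with values in $[0,1]$. If $a$ decays exponentially, $v$ can be chosen to do so.*

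The proofs of Theorem A and of (2)–(4) need only measurable rates, with $a$ bounded below by a positive constant near $0$. They therefore cover the kernels of [BMN]. To my knowledge, the time-uniform Ruelle bound, the uniformity of (2) over all solutions, and (3)–(4) are new even in that homogeneous setting. I do not know whether (D) can be removed from Theorem C.

**Sources of the methods.** The arrow construction and the use of the symmetry of killing come from [BMN]. Gradient intertwinings for one-dimensional birth–death chains appear in [CJ]. The weighted contraction in Section 5 follows the scheme of [HM], and Section 3 uses decoupling by random colouring, as in [dG]. The main new device is a signed marked particle whose trajectories cancel on triangles.

## 2. Preliminaries

### Construction

The particles are the points of $\gamma_0\sim\mu_0$, born at time $0$, and the *immigrants*, which form a Poisson process of intensity $b(x)\,dx\,ds$. Independently, each particle $x$ carries a Poisson process of *death marks* of rate $m(x)$. Each ordered pair carries a Poisson process of *arrows* $y\to x$ of rate $a(x-y)$. A particle dies at the first time after its birth at which it has a death mark or receives an arrow from a living particle.

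Let $\mu_0$ have type $\kappa$. The particles born by time $t$ form a point process of type at most $\kappa_t=\kappa+t\|b\|_\infty$. Consider chains $x_n\to\dots\to x_0\in\Lambda$ of distinct such particles, with arrow times increasing in $[0,t]$. Their expected number is at most
$$|\Lambda|\kappa_t(\kappa_t\|a\|_1t)^n/n!,$$
which is summable in $n$. Thus finitely many particles determine the history in $\Lambda\times[0,t]$, and the Markov process $\gamma_t$ is well defined.

The compensation formula shows that its laws form a weak solution and that its correlation functions satisfy the integrated correlation equations. Since $k_t^{(n)}\le\kappa_t^n$, and the operator in these equations is bounded from each space of the scale to every larger one, this is a classical solution. By the uniqueness quoted above, it is the evolution of [KK].

A *finite system* has a finite initial configuration and bounded measurable rates with $b\in L^1$. Its size is at most its initial size plus a Poisson process. This justifies the uses of Dynkin's formula below.

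Let $\Lambda_R\uparrow\mathbb R^d$ be cubes. We approximate the infinite system by the finite systems with
$$\gamma_0|_{\Lambda_R},\qquad b_R=b\mathbf 1_{\Lambda_R},\qquad m_R=m+a*(b-b_R).\tag{5}$$
Note that $m_R+a*b_R=m+a*b$ and $m_R\downarrow m$. Under the natural coupling, each local history almost surely agrees with that of the infinite system for all large $R$. Hence local laws converge in total variation, and correlation measures converge by domination.

Constants $C,c>0$ depend only on $d$, $a$, upper bounds for $b$ and $m$, and on $\tau$ or $\lambda_*$ where these occur. In particular, they are uniform in $R$.

In a finite system started from $\gamma$, the multivariate Mecke formula [LP] gives
$$E\sum_{x_1,\dots,x_n\in\gamma_t}^{\ne}G(\mathbf x)=\sum_{J\subset\{1,\dots,n\}}\ \sum_{x_i\in\gamma,\ i\in J}^{\ne}\int G(\mathbf x)\,p_\gamma(\mathbf x,\mathbf s)\prod_{i\notin J}b(x_i)\,dx_i\,ds_i.\tag{6}$$
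For $i\in J$, the particle $x_i$ is an initial particle and $s_i=0$. For $i\notin J$, an extra particle is *inserted* at $x_i$ at time $s_i\in(0,t]$. The number $p_\gamma(\mathbf x,\mathbf s)$ is the probability that all these $n$ *tagged* particles are alive at time $t$.

### Cell estimates

Suppose $a(0)>0$. Fix a grid of cubic cells $\Delta_j$, $j\in\mathbb Z^d$, of diameter at most $1$, such that $a(x-y)\ge a_0>0$ whenever $x,y$ share a cell. Take each $\Lambda_R$ to be a union of cells. Put $N_j=N_{\Delta_j}$ and $\|h\|_\square=\sum_j\sup_{\Delta_j}|h|$. Then
$$\|h\|_1\le\|h\|_\square,\qquad\|h(\cdot-x)\|_\square\le2^d\|h\|_\square,\qquad\|h*g\|_\square\le2^d\|h\|_\square\|g\|_1.\tag{7}$$

In Lemmas 1 and 2, the finite initial configuration is arbitrary. Some initial or inserted particles may be exempt from death marks.

**Lemma 1.** *Let $0\le h\le\theta$ and $\|h\|_\square<\infty$. In a finite system with at most $n$ deterministic insertions,*
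$$E\exp\sum_{x\in\gamma_1}h(x)\le\exp(\theta n+C_\theta\|h\|_\square),\qquad C_\theta=2+e^\theta(\|b\|_\infty+1/a_0).$$

*Proof.* Put $h_j=\sup_{\Delta_j}h$ and $\Phi_s=\exp\sum_jh_j(s^2N_j-C_\theta s)$ for $0\le s\le1$. Counting only deaths caused within a cell,
$$\frac{(\partial_s+L)\Phi_s}{\Phi_s}\le\sum_jh_j\Big[2sN_j-C_\theta+e^\theta\|b\|_\infty-a_0e^{-\theta}s^2N_j(N_j-1)\Big]\le0.$$
Here we used $2sN-qs^2N(N-1)\le2+1/q$ for $q>0$ and integers $N\ge0$. Finally, $\Phi_0=1$, and an insertion multiplies $\Phi_s$ by at most $e^\theta$. ∎

We need a time-dependent form of (1). On a compact interval in $(0,\infty)$, let $G_s$ be uniformly bounded, $\Lambda$-local and $C^1$ in $s$. Suppose that $|\partial_sG_s|\le \mathrm{const}\,(1+N_\Lambda^p)$ and that $\mu_s(N_\Lambda^{2p})$ is bounded there. Then
$$\mu_t(G_t)-\mu_s(G_s)=\int_s^t\mu_v\big((\partial_v+L)G_v\big)\,dv.\tag{8}$$
This follows by Riemann sums and uniform integrability, because (1) makes $\mu_s$ locally Lipschitz in $\|\cdot\|_\Lambda$.

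**Proof of Theorem A(1).** Since $a_0>0$, every weak solution has locally bounded second moments. Take $h=\theta\mathbf 1_\Lambda$ and $\psi(x)=Mx/(M+x)$. By concavity, $(\partial_s+L)\psi(\Phi_s)\le0$. Applying (8) with $p=1$ on $[t-1,t]$ gives $\mu_t(\psi(\Phi_1))\le1$. Let $M\to\infty$. ∎

## 3. Competition as an effective mortality

**Lemma 2.** *Let $\lambda$ be as in Theorem A(2). Consider a finite system with $n$ deterministic insertions during $(0,3]$. For any set $\eta$ of initial particles, the probability $p$ that all of them are alive at time $3$ satisfies*
$$p\le\exp\Big(n-c\sum_{x\in\eta}\lambda(x)\Big).$$

*Proof.* We may assume $\lambda>0$ on $\eta$. Choose $\eta'\subset\eta$ with one representative from each cell that meets $\eta$. Survival excludes arrows from a representative to the other members of $\eta$ in its cell. Hence $p\le e^{-3a_0|\eta\setminus\eta'|}$. Since $\lambda$ is bounded, it suffices to prove the lemma for $\eta'$ and take the geometric mean of the two bounds.

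*Step 1: a test function.* If $\lambda=a*b$, let $a'=a$. Otherwise, let $a'$ be the restriction of $a$ to a centred ball so large that $\|b\|_\infty\|a-a'\|_1\le\tau/2$. Define
$$f(y)=\frac{\sum_{x\in\eta'}a'(x-y)}{1+2^d\|a'\|_\square},\qquad\Sigma=\int bf.$$
By (7), $0\le f\le1$ and $\|f\|_\square\le|\eta'|$. We claim that
$$\Sigma\ge c\sum_{x\in\eta'}\lambda(x),\qquad\|a*(bf)\|_\square\le C\Sigma.\tag{9}$$
If $\lambda=a*b$, this follows from (7) and (D). In the other case, $a'*b\ge\tau/2$ on $\eta'$, so $\Sigma\ge c|\eta'|$. Also $\|a*(bf)\|_\square\le2^d\|a\|_1\|b\|_\infty|\eta'|$.

*Step 2: potential killers.* Let $\Pi$ be the immigrants born in $(1,2]$. Let $\zeta$ consist of the particles alive at time $1$, those inserted in $(1,3]$, and the immigrants born in $(2,3]$. Then $\Pi$ is Poisson with intensity $b$ and is independent of $\zeta$. For $y\in\Pi$, put $\rho_y=\sum_{z\in\zeta+\Pi-y}a(y-z)$.

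Let $E_y$ be the event that:

* during $(1,3]$, the particle $y$ has no death mark and receives no arrow from $\zeta+\Pi$;
* during $(2,3]$, it sends an arrow to $\eta'$.

If $E_y$ occurs, some member of $\eta'$ is dead at time $3$. Given the history up to time $1$ and all immigrants, the events $E_y$ are independent, because they use disjoint families of clocks.

For a constant $M$ chosen below, put $\chi(x)=\min(1,x/M)$ and $\epsilon=\frac18e^{-2\|m\|_\infty-2M}$. The conditional probability of $E_y$ is at least
$$\tfrac12f(y)e^{-2\|m\|_\infty-2\rho_y}\ge\epsilon f(y)(1-\chi(\rho_y)).$$
By Cauchy–Schwarz,
$$p^2\le E e^{-2\epsilon\sum_{y\in\Pi}f(y)}\cdot E e^{2\epsilon\sum_{y\in\Pi}f(y)\chi(\rho_y)}.\tag{10}$$
The first factor equals $\exp(-\int b(1-e^{-2\epsilon f}))$, which is at most $e^{-\epsilon\Sigma}$.

*Step 3: decoupling.* Split $\Pi$ by fair coins into independent Poisson processes $\Pi_1,\Pi_2$. Let $\rho'_y$ be the sum of $a(y-z)$ over the particles $z\ne y$ of $\zeta+\Pi_2$. The function $\chi$ is increasing and subadditive, the two colours are symmetric, and $\rho'_y$ does not depend on the colour of $y$. Therefore
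$$\chi(\rho_y)\le2E_{\rm coins}\,\chi(\rho_y')=4E_{\rm coins}\big[\mathbf 1_{\{y\in\Pi_1\}}\chi(\rho'_y)\big].$$
Apply Jensen's inequality, integrate out $\Pi_1$, and use $e^x-1\le2x$ on $[0,1]$. The second factor of (10) is then at most
$$Ee^{8\epsilon\sum_{y\in\Pi_1}f(y)\chi(\rho'_y)}\le Ee^{8\epsilon\int b(y)f(y)\chi(\rho'_y)dy}\le E\exp\sum_{z\in\zeta+\Pi_2}h(z),$$
where $h=(8\epsilon/M)\,a*(bf)$.

If $M\ge\|a\|_1\|b\|_\infty$, then $h\le1$. By Lemma 1, the Poisson exponential formula and (9), the last expectation is at most
$$\exp\big(n+(C_1+3\|b\|_\infty)\|h\|_\square\big)\le\exp(n+C\epsilon\Sigma/M),$$
with $C$ independent of $M$. Choose also $M\ge2C$. Then $p^2\le e^{n-\epsilon\Sigma/2}$, and (9) finishes the proof. ∎

**Proof of Theorem A(2).** Consider the tagged particles in (6). With probability $\prod_ie^{-m(x_i)(t-s_i)}$, each has no death mark between its birth and time $t$. Conditioning on this event exempts them from death marks.

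On each interval $(3j,3j+3]\subset(0,t]$, apply the Markov property and Lemma 2 to the tagged particles born by time $3j$. Particle $i$ is counted in at least $(t-s_i)/3-2$ intervals and is inserted at most once. Since $\lambda$ is bounded,
$$p_\gamma(\mathbf x,\mathbf s)\le\prod_{i=1}^nC e^{-(m+c\lambda)(x_i)(t-s_i)},\tag{11}$$
uniformly in $\gamma$. Substitute this in (6) and average over the initial state. This proves the bound for the systems (5). Let $R\to\infty$, using $m_R\ge m$, $b_R\le b$ and $a*b_R\uparrow a*b$.

Under either condition in the last sentence of Theorem A, a suitable choice of $\lambda$ gives $b\le K'(m+c\lambda)$ for some $K'$. Then $k_t^{(n)}\le(C(\kappa+K'))^n$. ∎

## 4. Lower bounds and necessity

**Proof of Theorem B.** Keep only the term $J=\emptyset$ in (6), and put $a_{\mathbf x}(y)=\sum_ia(x_i-y)$. For an untagged particle $y$ born by time $t$, consider the arrows up to time $t$, in either direction, between $y$ and a tagged particle. Count only arrows that occur after both endpoints are born.

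Call $y$ *harmless* if there is no such arrow, or if the first one points to $y$. Given the positions and birth times, these events are independent. Since $a$ is even, their probabilities are at least
$$\tfrac12\big(1+e^{-2ta_{\mathbf x}(y)}\big)\ge e^{-\min(1,\,ta_{\mathbf x}(y))}.$$
A harmless particle cannot cause the first death of a tagged particle, since it would already have been killed. So all tagged particles survive if all other particles are harmless, there are no arrows among the tagged particles, and they have no death marks after birth. Jensen's inequality and the limit $R\to\infty$ give, almost everywhere,
$$k_t^{(n)}(\mathbf x)\ge\prod_i\phi_t^m(x_i)\,\exp\Big(-t\sum_{i\ne j}a(x_i-x_j)-\int(k_0^{(1)}+tb)\min(1,ta_{\mathbf x})\Big).\tag{12}$$

The right side is continuous in $\mathbf x$. If $a(0)=0$, evaluating it on the diagonal gives
$$\|k_t^{(n)}\|_\infty\ge\|\phi_t^m\|_\infty^n\exp\Big(-\kappa_t\int\min(1,tna)\Big).$$
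By dominated convergence, $\int\min(1,tna)=o(n)$. This proves the lower bound in (1). The equivalence follows from $k_t\le K_t^m$, since $\sup_t\|\phi_t^m\|_\infty<\infty$ exactly when $b\le Km$ for some $K$.

For (2), choose a continuous integrable $b$ with $0\le b\le1$ and $b(y_j)=1$ along a sequence $|y_j|\to\infty$. Then $a*b(y_j)\to0$. By (12), $k_t^{(1)}\ge tb\,e^{-t^2a*b}$, and the right side is continuous with supremum $t$. ∎

**Proof of (b) ⇒ (a) in Theorem C.** Let $\mu_0'$ be the empty state. Let $\mu_0$ consist of $n$ independent uniform points in the ball $B(x,\epsilon)$. Both states are sub-Poissonian. Let $p_{n,\epsilon}$ be the probability that at least one initial particle is alive at time $T$. Under $\mu_T'$, the ball is empty with probability tending to $1$ as $\epsilon\to0$. Thus (b) implies $\limsup_{\epsilon\to0}p_{n,\epsilon}\le\frac12$.

For $n=1$, Jensen's inequality gives $\liminf_{\epsilon\to0}p_{1,\epsilon}\ge e^{-Tm(x)-T^2a*b(x)}$. Hence $\lambda_*>0$.

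Suppose $a(0)=0$. As $\epsilon\to0$, the probability of an arrow between initial particles in $[0,T]$ tends to $0$. By evenness, the number of initial particles killed by immigrants has the same compensator as the number of immigrants killed by initial particles. In the limit $\epsilon\to0$, its mean is therefore at most
$$T\|b\|_\infty\int\min(1,Tna)=o(n).$$
With probability tending to $1$ as $n\to\infty$, at least $\frac12ne^{-T\|m\|_\infty}$ initial particles have no death mark. By Markov's inequality, $\liminf_{\epsilon\to0}p_{n,\epsilon}\to1$ as $n\to\infty$. This is a contradiction. ∎

## 5. A gradient estimate

In this section we assume (D) and (a), and consider a finite system with semigroup $P_t$. Put $DF(z,\gamma)=F(\gamma+z)-F(\gamma)$.

### The signed marked particle

Let $g=DF$. Subtracting $LF(\gamma)$ from $LF(\gamma+z)$ and using evenness gives
$$DLF(z,\gamma)=L[g(z,\cdot)](\gamma)-m(z)g(z,\gamma)+\sum_{x\in\gamma}a(z-x)\big[-g(x,\gamma-x+z)-g(z,\gamma)\big].\tag{13}$$
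Let $(Z_t,\gamma_t)$ be the Markov process with semigroup $Q_t$ and generator
$$\mathcal Mg(z,\gamma)=L[g(z,\cdot)](\gamma)+\sum_{x\in\gamma}a(z-x)\big[g(x,\gamma-x+z)-g(z,\gamma)\big].$$
In the configuration $\gamma+z$, the marked particle $z$ neither kills nor dies. The mark passes to another particle $x$ at rate $a(z-x)$. To construct the process, give each unordered pair an additional *swap clock* of this rate. When it rings, the mark passes if one endpoint is marked and the other is alive.

Let $J_t$ be the number of swaps up to time $t$, and define the semigroup
$$S_tg(z,\gamma)=E_{z,\gamma}\Big[(-1)^{J_t}e^{-\int_0^tm(Z_s)ds}g(Z_t,\gamma_t)\Big].$$
For bounded $F$, identity (13) shows that
$$(-1)^{J_s}e^{-\int_0^sm(Z_v)dv}\,DP_{t-s}F(Z_s,\gamma_s),\qquad0\le s\le t,$$
is a bounded martingale. Hence
$$DP_tF=S_tDF.\tag{14}$$

### Weights

Put $\alpha(j)=\sup\{a(x-y):x\in\Delta_j,\ y\in\Delta_0\}$. This sequence is even, and it is summable by (D). Choose an even, summable, strictly positive $\alpha'\ge\alpha$ with $\alpha'(0)\ge1$ and $\alpha/\alpha'\to0$ at infinity.

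For a nonzero summable sequence $f\ge0$, let $G_f=\sum_{n\ge0}(2\|f\|_1)^{-n}f^{*n}$. Then $G_f\ge\delta_0$, $\|G_f\|_1=2$ and $f*G_f\le2\|f\|_1G_f$. For $\epsilon\in(0,1]$ and a finite nonempty $I\subset\mathbb Z^d$, define
$$w=\alpha'*G_\alpha,\qquad u=u_I=\mathbf 1_I*e^{-\epsilon|\cdot|}*G_w,\qquad H(i,j)=\sum_lw(i-l)u(l)w(l-j).$$
We have $w\ge\alpha'$, $\alpha*w\le Cw$ and $w*u\le Cu$. Consequently,
$$H(i,j)\ge w(i-j)\max(u(i),u(j)),\qquad\sum_jH(i,j)\le Cu(i),\qquad\sum_l\alpha(i-l)H(l,j)\le CH(i,j).\tag{15}$$
These constants do not depend on $\epsilon$ or $I$. Also $u\ge1$ on $I$, and
$$u(l)-u(i)\le\min(1,\epsilon|i-l|)\,u(l).\tag{16}$$

Put $V_i(\gamma)=\sum_jH(i,j)e^{N_j(\gamma)}$. For $z\in\Delta_i$, define
$$U(z,\gamma)=u(i),\qquad V(z,\gamma)=V_i(\gamma+z).$$
By (15), $U\le V$.

**Lemma 3 (drift).** *There are a constant $A\ge1$, independent of $\epsilon$ and $I$, and numbers $\omega(\epsilon)\to0$ as $\epsilon\to0$, independent of $I$, such that*
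$$\mathcal MU\le\omega(\epsilon)V,\qquad\mathcal MV\le-V+AU.$$

*Proof.* Let $z\in\Delta_i$ and $N_j=N_j(\gamma+z)$. Swaps do not change these counts. By (15) and (16), the first inequality holds with
$$\omega(\epsilon)=\sup_j\min(1,\epsilon|j|)\,\alpha(j)/w(j).$$
This tends to $0$ because $\alpha/w\to0$ at infinity.

For the second inequality, use $N_le^{N_j}\le N_je^{N_j}+e^{N_l}$ and (15). The contribution of swaps to $\mathcal MV$ is at most
$$\sum_l\alpha(i-l)N_l\sum_jH(l,j)e^{N_j}\le C\sum_jH(i,j)(1+N_j)e^{N_j}.$$
Births contribute at most $CV$. Cell $j$ contains at least $N_j-1$ unmarked particles, so its total death rate is at least $a_0(N_j-2)_+^2$. Therefore
$$\mathcal MV+V\le\sum_jH(i,j)e^{N_j}\Big[C(1+N_j)-\tfrac{a_0}2(N_j-2)_+^2\Big]\le C\sum_jH(i,j)\le AU.\qquad∎$$

**Lemma 4 (cancellation).** *There is $\sigma>0$, independent of $\epsilon$ and $I$, with the following property. Let $\Psi=U+\beta V$ with $\beta>0$, and let $|g|\le\Psi$. At every state with $V\le4AU$,*
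$$|S_1g|\le Q_1\Psi-\sigma U.$$

*Proof.* Let $z\in\Delta_i$. By (15), $\sum_jw(i-j)N_j\le4A$. Since $w(i-l)\alpha(l-j)\le Cw(i-j)$, it follows that
$$\sum_{x\in\gamma}a(y-x)\le C/w(i-l)\qquad(y\in\Delta_l).\tag{17}$$

*Case 1: $m(z)\ge\lambda_*/2$.* By (17) and Jensen's inequality over the immigrants, $P(J_1=0)\ge c$. On this event the mark stays at $z$, where $\Psi\ge u(i)$. Hence
$$|S_1g|\le Q_1\Psi-c(1-e^{-\lambda_*/2})u(i).$$

*Case 2: $a*b(z)\ge\lambda_*/2$.* Since $a\in L^1$ and $b$ is bounded, there is a cell $\Delta_l$ with
$$|i-l|\le C,\qquad\int_{\Delta_l}a(z-x)b(x)\,dx\ge c.$$
Consider only particles born by time $1$. Let $\mathcal E$ be the event that:

* exactly two immigrants, first $x$ and then $y$, are born in $\Delta_l$ during $(0,\frac12]$;
* during $[0,1]$, none of $z,x,y$ has a death mark, sends an arrow or receives an arrow;
* during $[0,1]$, no swap clock rings between this triple and any other particle.

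Given the first condition and the positions $x,y$, the other two have probability at least $c$. This follows from (17) and Jensen's inequality over the remaining immigrants.

The event $\mathcal E$ does not involve the three swap clocks inside the triple. On $\mathcal E$, compare two outcomes for these clocks during $[0,1]$:

1. None of them rings.
2. Each rings exactly once, during $(\frac12,1]$, in the order $zx$, $xy$, $yz$.

Both outcomes give the same state at time $1$, with the mark at $z$. The first has $J_1=0$ and the second has $J_1=3$. Their conditional probabilities are $e^{-s}$ and $\frac1{48}e^{-s}a(z-x)a(x-y)a(y-z)$, where $s\le3\|a\|_\infty$ is the sum of the three rates. Since $a(x-y)\ge a_0$ and $a$ is bounded, both are at least $c\,a(z-x)a(z-y)$.

Let $\nu_+$ and $\nu_-$ be the parts of the law of $(Z_1,\gamma_1)$ with $J_1$ even and odd. Weight both by $e^{-\int_0^1m(Z_s)ds}$, which is at least $e^{-\|m\|_\infty}$. We have shown that both dominate a common measure $\nu$, carried by $\{Z_1=z\}$, of mass at least
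$$c\Big(\int_{\Delta_l}a(z-x)b(x)\,dx\Big)^2\ge c'.$$
Therefore
$$|S_1g|=|(\nu_+-\nu)(g)-(\nu_--\nu)(g)|\le(\nu_++\nu_--2\nu)(\Psi)\le Q_1\Psi-2c'u(i).\qquad∎$$

**Proposition 5.** *One can fix $\epsilon$, independently of $I$, so that for every bounded measurable $F$,*
$$|DF|\le V\quad\Longrightarrow\quad|DP_tF|\le Ce^{-ct}V\qquad(t\ge0).$$

*Proof.* Lemma 3 gives $\mathcal MV\le AV$. So for $t\le1$ we have $Q_tV\le e^AV$ and $Q_tU\le U+\omega e^AV$. Applying Lemma 3 again,
$$Q_1V\le e^{-1}V+A(U+\omega e^AV).$$
Put $\beta=\min(1,\sigma/A)$ and $\Psi=U+\beta V$. Fix $\epsilon$ so that $(1+A)e^A\omega(\epsilon)\le\beta/8$. Since $e^{-1}+\frac18<\frac12$,
$$Q_1\Psi\le U+\tfrac12\beta V+\beta AU.$$

Let $|g|\le\Psi$. Where $V>4AU$, the last term is at most $\beta V/4$. Where $V\le4AU$, Lemma 4 cancels it. In both cases, using $U\le V$,
$$|S_1g|\le U+\tfrac34\beta V\le\frac{1+3\beta/4}{1+\beta}\,\Psi.$$
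Iterate this inequality. Then use $\beta V\le\Psi\le2V$, the bound on $Q_tV$ for $t\le1$, and (14). ∎

## 6. Proof of Theorem C

The implication (c) ⇒ (b) is immediate, and (b) ⇒ (a) was proved in Section 4. Assume (a). With $\epsilon$ now fixed, $\|u_I\|_1=C|I|$.

Consider states satisfying
$$\sup_j\mu(e^{4N_j})\le C.\tag{18}$$
By Theorem A(1) and Lemma 1, this holds for every weak solution at times $t>1$, and for every finite system at time $1$. Together with Poisson domination for $t\le1$, Lemma 1 also gives it at all times for a finite system started empty.

Suppose $|DG|\le\theta V$. Adding the particles of a finite $\gamma$ one at a time gives
$$|G(\gamma)-G(\emptyset)|\le\theta\sum_iN_i(\gamma)V_i(\gamma).$$
By (15) and Hölder's inequality, every law $\mu$ on finite configurations that satisfies (18) therefore obeys
$$|\mu(G)-G(\emptyset)|\le C\theta|I|.\tag{19}$$

### Proof of (2)

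Let $F:\Gamma\to[0,1]$ be $\Lambda$-local, and let $I$ index the cells meeting $\Lambda$. Then $|DF|\le V$ and $|I|\le C|\Lambda^+|$. Let $P^R_t$ be the semigroup of (5), with $\Lambda\subset\Lambda_R$. For a weak solution and $2\le s\le t$, put
$$G_s(\gamma)=P^R_{t-s}F(\gamma|_{\Lambda_R}).$$

The two generators have the same birth rates in $\Lambda_R$. For a particle in $\Delta_i\subset\Lambda_R$, their death rates differ by at most
$$\sum_{l:\ \Delta_l\not\subset\Lambda_R}\alpha(i-l)(N_l+\|b\|_\infty).$$
By Proposition 5, removing this particle changes $G_s$ by at most $CV_i(\gamma)$. Hence (15), (18) and Hölder's inequality give
$$\mu_s\big(|(\partial_s+L)G_s|\big)\le C\sum_iu(i)\sum_{l:\ \Delta_l\not\subset\Lambda_R}\alpha(i-l).$$
The right side does not depend on $s$, and it tends to $0$ as $R\to\infty$ because $u$ and $\alpha$ are summable.

By (8) with $p=2$, we get $\mu_t(F)-\mu_2(G_2)\to0$. Proposition 5 and (19) now yield
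$$\limsup_{R\to\infty}\big|\mu_t(F)-P^R_{t-2}F(\emptyset)\big|\le C|I|e^{-ct}.$$
The number $P^R_{t-2}F(\emptyset)$ does not depend on the solution. So any two weak solutions satisfy
$$\|\mu_t-\mu'_t\|_\Lambda\le C|\Lambda^+|e^{-ct}.\tag{20}$$
Enlarging $C$ covers $t<2$.

Let $\mu_t^\emptyset$ be the evolution of the empty state. By Theorem A, its type is bounded in time. Applying (20) to it and its time shifts shows that it is Cauchy in each $\|\cdot\|_\Lambda$. The local limits are consistent and define a state $\mu_\infty$. By uniform integrability the correlation measures converge too, so $\mu_\infty$ is sub-Poissonian.

For bounded local $F$, the function $LF$ can be approximated in $L^1$ by bounded local functions, uniformly over states of bounded type. Letting $t\to\infty$ in (1) on $[t,t+1]$ therefore gives $\mu_\infty(LF)=0$. Thus $\mu_\infty$ is a stationary weak solution. Estimate (20) gives (2) and uniqueness.

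### Proof of (3)

Work first in the finite system (5). Taking $\tau=\lambda_*/2$ in (11) gives
$$p_\gamma(\mathbf x,\mathbf s)\le C^ne^{-c\sum_i(t-s_i)}.\tag{21}$$
Hence the terms with $J\ne\emptyset$ in (6) contribute at most $(C(1+\kappa))^ne^{-ct}$ to $k_t^{(n)}$.

For $J=\emptyset$, we may assume that the $x_i$ are distinct and that $\gamma$ has no particle at any of them. We claim that
$$|p_\gamma(\mathbf x,\mathbf s)-p_\emptyset(\mathbf x,\mathbf s)|\le C^ne^{-ct}.\tag{22}$$
If some $s_i\le1$, this follows from (21).

Otherwise, order the times so that $1<s_1\le\dots\le s_n$. Let $F$ be the indicator that every $x_i$ is occupied, and let $I$ index the cells of these points. With $T_xG(\gamma)=G(\gamma+x)$, we have $p_\gamma=P^R_1G(\gamma)$, where
$$G=P^R_{s_1-1}T_{x_1}P^R_{s_2-s_1}\cdots T_{x_n}P^R_{t-s_n}F.$$
The operator $D$ commutes with $T_x$, and $V(z,\gamma+x)\le eV(z,\gamma)$. Applying Proposition 5 a total of $n+1$ times gives $|DG|\le C^ne^{-ct}V$. Now (19), applied to the two laws at time $1$ with $|I|\le n$, proves (22).

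The geometric mean of (21) and (22) gives
$$|p_\gamma-p_\emptyset|\le C^ne^{-ct/2}e^{-\frac c2\sum_i(t-s_i)}.$$
Integrate this in (6) and let $R\to\infty$. We obtain
$$\|k_t^{(n)}-k_t^{\emptyset,(n)}\|_\infty\le(C(1+\kappa))^ne^{-ct}.$$
Apply the same bound to the initial states $\mu_s^\emptyset$, whose types are uniformly bounded. By the triangle inequality, $k_t^\emptyset$ may then be replaced by $k_{t+s}^\emptyset$. Letting $s\to\infty$ proves (3).

### Proof of (4)

Start the finite system (5) from the empty configuration. Put $g_s=DP^R_{t-s}F$ and $g'_s=DP^R_{t-s}F'$. Differentiating $P^R_s(P^R_{t-s}F\cdot P^R_{t-s}F')$ in $s$ gives
$$\operatorname{Cov}(F(\gamma_t),F'(\gamma_t))=\int_0^tE\Big[\int b_R(z)(g_sg'_s)(z,\gamma_s)\,dz+\sum_{x\in\gamma_s}r_R(x,\gamma_s)(g_sg_s')(x,\gamma_s-x)\Big]ds,$$
where $r_R$ is the death rate of (5).

The total jump rate in cell $i$ is at most $C(1+N_i)(1+\sum_l\alpha(i-l)N_l)$. Let $I$ and $I'$ index the cells meeting $\Lambda$ and $\Lambda'$. By Proposition 5, (15), (18) and Hölder's inequality, the absolute value of the covariance is at most
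$$C\sum_iu_I(i)u_{I'}(i)=C\sum_{j\in I,\ j'\in I'}(u_{\{0\}}*u_{\{0\}})(j-j').$$
Let $R\to\infty$ and then $t\to\infty$. Since $u_{\{0\}}$ is summable and the cells meeting $\Lambda$ lie in $\Lambda^+$, this gives (4).

If $a$ decays exponentially, choose $\alpha'$ to decay exponentially. Whenever $f$ has an exponential moment, so does $G_f$, because $\sum_jf(j)e^{\theta|j|}<2\|f\|_1$ for small $\theta>0$. Thus $w$, $u_{\{0\}}$ and $v$ decay exponentially. ∎
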